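# Budget Heterogeneity as a Source of Hardness in Fisher Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact computation of equilibrium prices in Fisher markets with piecewise-linear concave utilities. We prove that the problem is FIXP-complete, which answers a question of Garg, Mehta, Vazirani and Yazdanbod. It remains so when all buyers have the same utility function and almost the same budget. The proof rests on an exact equivalence: an exchange market with heterogeneous preferences and positive endowments has the same equilibrium prices as a Fisher market in which only budgets differ. We also settle a second question of the same authors, by showing that Leontief exchange markets are FIXP-complete when all endowments are strictly positive.

## 1 Introduction

How hard is it to find the prices that clear a market? The simplest setting for this question is the Fisher market, where buyers with fixed budgets compete for fixed supplies. If utilities are concave and homogeneous of degree one, an equilibrium solves a convex program (Eisenberg, 1961). If they are piecewise-linear concave (PLC) and additively separable, there are rational equilibria and finding one is PPAD-complete (Chen and Teng, 2009; Vazirani and Yannakakis, 2011). Even constant-error approximation is then hard (Deligkas et al., 2024). General PLC utilities can force irrational prices, and the natural benchmark becomes the class FIXP of Etessami and Yannakakis (2010). This class captures the computation of exact fixed points of algebraic maps, and of exact Nash equilibria of three-player games.

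Garg, Mehta, Vazirani and Yazdanbod (2017) proved FIXP-hardness for *exchange* markets with Leontief utilities. The full version of their paper leaves two related problems, which to our knowledge have remained open.

The first concerns **Fisher markets**. They ask whether computing an equilibrium of a PLC Fisher market is FIXP-hard, and they expect the known reductions from exchange markets to be of no help. The second concerns **existence conditions**. Their hard instances need not satisfy the conditions under which equilibrium is known to exist and to lie in FIXP. They describe a hardness proof under a simple, natural condition as "extremely non-trivial."

We resolve both problems. Our starting point is an idea from revealed preference analysis. Quah and Tserenjigmid (2022) show that finitely many choices by consumers with different preferences can be attributed to one utility function, once the consumers are placed at widely separated scales. We turn this into a construction that preserves the entire set of equilibrium prices.

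**Exchange markets.** In Section 3 we show that ***Leontief exchange markets are FIXP-complete even when every trader owns, and needs, a positive amount of every good***. These markets satisfy the classical conditions of Arrow and Debreu (1954).

**Fisher markets.** In Section 4 we show that ***every PLC exchange market with positive endowments can be converted, in polynomial time, into a Fisher market with a single utility function and exactly the same equilibrium prices***. Section 5 combines the two results. It shows that ***PLC Fisher markets are FIXP-complete, even when buyers differ only in their budgets and these are arbitrarily close to equal***. The common utility can be chosen to be strictly increasing. Alternatively, it can be chosen to allow no substitution between goods at all.

## 2 Model and basic definitions

There are $N$ agents and $K$ goods. We write $\mathbf 1$ for the vector of ones, $e_k$ for a unit vector, $\|\cdot\|$ for the maximum norm, and $\Delta=\{p\ge 0:p\cdot\mathbf 1=1\}$. All data are rational and written in binary.

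A **PLC function** is given by a finite list of affine pieces,
$$u(x)=\min_l\,(a_l\cdot x+b_l),\qquad a_l\ge 0,\quad a_l\neq 0 .$$
The formula defines $u$ on all of $\mathbb R^K$. Since $u(x+t\mathbf 1)>u(x)$ for $t>0$, an agent with such a utility spends all her income. A **Leontief** utility with requirement vector $A\gg0$ is the PLC function $\min_k x_k/A_k$.

**Exchange markets.** Trader $i$ has a PLC utility $u_i$ and an endowment $\omega_i\gg0$. An equilibrium consists of $p\in\Delta$ and bundles $x_i$ such that $\sum_i x_i=\sum_i\omega_i$ and each $x_i$ maximizes $u_i$ on $\{x\ge0:p\cdot x\le p\cdot\omega_i\}$. Allowing free goods to be left over would not change the equilibrium prices, since leftovers can be given to any trader.

**Fisher markets.** Buyer $i$ has a PLC utility and a budget $B_i>0$, and the supply is $s\gg0$. An equilibrium consists of $p\ge0$ and bundles $x_i$ such that $\sum_i x_i=s$ and each $x_i$ is optimal in $\{x\ge 0:p\cdot x\le B_i\}$. Necessarily $p\cdot s=\sum_iB_i$. Up to a choice of units, this is the exchange market with $\omega_i=B_is/\sum_jB_j$.

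**Net-trade economies.** Agent $i$ has a PLC function $v_i$ on $\mathbb R^K$ with $v_i(0)=0$. An equilibrium consists of $p\in\Delta$ and trades $z_i$ such that $\sum_i z_i=0$ and each $z_i$ maximizes $v_i$ on $\{z\in\mathbb R^K:p\cdot z\le0\}$. The economy has **bound** $D$ if
$$\sum\nolimits_i z_i=0\ \text{ and }\ v_i(z_i)\ge0\text{ for all }i\quad\Longrightarrow\quad\|z_i\|\le D\text{ for all }i. \tag{1}$$
Equilibrium trades satisfy the hypothesis of (1), because the zero trade is always affordable.

**Complexity.** A FIXP reduction maps instances in polynomial time. It recovers each coordinate of a solution as a rational affine function of one coordinate of a solution to the new instance. The class $\exists\mathbb R$ consists of the problems that reduce to the solvability of a system of real polynomial inequalities. PosSLP is the problem of deciding whether an integer given by an arithmetic circuit is positive; it is not known to be in NP. We use three published results.

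- **(F1)** Finding a Nash equilibrium of a three-player game is FIXP-complete. Finding a point within distance $1/4$ of one is PosSLP-hard (Etessami and Yannakakis, 2010).
- **(F2)** Finding an equilibrium of an exchange market as defined above, and hence of a Fisher market, is in FIXP (Garg, Mehta and Vazirani, 2016; see also Filos-Ratsikas et al., 2021).
- **(F3)** Deciding whether a three-player game has more than one Nash equilibrium is $\exists\mathbb R$-complete (Garg, Mehta, Vazirani and Yazdanbod, 2018).

## 3 Leontief Markets with Positive Endowments

Our first result says that very simple Leontief traders can solve any quadratic fixed point problem on a cube. Write $[t]=\max\{0,\min\{1,t\}\}$.

**Proposition 1.** *Let $Q_1,\dots,Q_d$ be rational polynomials of degree at most two in $\theta\in\mathbb R^d$. Suppose the absolute values of the coefficients of each sum to at most $C$, and let $R=2d(d+C+2)$. In polynomial time one can construct a Leontief exchange market with goods $0,1,\dots,d^2+3d$, requirements in $\{1,2,3\}$ and strictly positive endowments, such that $p\mapsto R\,(p_1,\dots,p_d)$ is a bijection from its equilibrium price vectors to the solutions of*
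$$\theta_r=[Q_r(\theta)],\qquad r=1,\dots,d. \tag{2}$$

The equilibrium conditions of a three-player game can be written in the form (2). This settles the second of our two problems.

**Corollary 1.** *Computing equilibrium prices is FIXP-complete for Leontief exchange markets with strictly positive endowments and requirements in $\{1,2,3\}$.*

### 3.1 Proof of Proposition 1 and related results

Consider a trader with requirement vector $A\gg0$ and endowment $HA+h$. The vector $h$ is arbitrary, and $H$ is large enough to make the endowment positive. Her net trade is
$$\frac{p\cdot h}{p\cdot A}\,A-h,$$
which does not depend on $H$. Positivity of endowments is therefore no restriction.

For each good $k\geq1$ we use two traders, with requirements $\mathbf 1+e_k$ and $\mathbf 1+2e_k$. Their demands have different denominators. By partial fractions, the excess demand for good $k$ minus that for good $0$ can be given the sign of $\alpha-p_k\beta$, for any affine functions $\alpha$ and $\beta$ of prices. If good $0$ has a positive price and $\beta>0$, market clearing then says $p_k=\max\{0,\alpha/\beta\}$. Two such divisions produce a multiplication, and two truncations produce $[\,\cdot\,]$.

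It remains to exclude equilibria in which good $0$ is free. We arrange the formulas so that one half of each market clearing condition already bounds the other prices, leaving their sum below one. The Appendix has the details.

**Relationship to Garg et al. (2017).** Codenotti et al. (2006) encode two-player games in Leontief markets. Garg et al. reach three-player games, and the use of Leontief demand to multiply prices is due to them. They enforce each polynomial equation in a separate closed submarket, so their market has an equilibrium only because the equations have a solution. Our markets satisfy the Arrow–Debreu conditions for every input. This matters below, since the passage to Fisher markets uses positive endowments.

## 4 Budget Heterogeneity and Preference Heterogeneity

The traders of Section 3 differ in both tastes and endowments. We now replace both kinds of difference by a single number per agent. Section 4.1 removes the nonnegativity constraints, and Section 4.2 merges the agents' utilities.

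### 4.1 Exchange markets as net-trade economies

**Proposition 2.** *Given an exchange market, one can compute in polynomial time a net-trade economy with the same agents, goods and equilibrium prices, together with a bound $D$ for it. If the market is Leontief, one can take $v_i(z)=u_i(\omega_i+z)-u_i(\omega_i)$.*

The proof is an exact penalty argument. With no boundary to respect, we are free to move each agent to a different part of the commodity space.

### 4.2 Separated scales and a common utility

**Theorem 1.** *Let $\mathcal T=(v_1,\dots,v_N)$ be a net-trade economy with bound $D$, and let $\eta>0$. In time polynomial in the size of $(\mathcal T,D,\eta)$, one can construct Fisher markets $\mathcal F$ and $\mathcal F'$, with the same agents and goods, for which the following are equivalent.*

(i) *$p$ is an equilibrium price vector of $\mathcal T$.*

(ii) *$p$ is an equilibrium price vector of $\mathcal F$. In this market the budgets satisfy $B_1<\dots<B_N\le(1+\eta)B_1$, and every buyer has the utility*
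$$U(x)=\min_{i}\ \big\{\varepsilon^i\,v_i(x-B_i\mathbf 1)+\kappa_i\big\} \tag{3}$$
*for certain constants $\varepsilon>0$ and $\kappa_1,\dots,\kappa_N$.*

(iii) *$p$ is an equilibrium price vector of $\mathcal F'$. In this market all budgets are equal.*

The function $U$ is PLC, with no more pieces than the $v_i$ have in total. Together with Proposition 2, the theorem gives the following.

**Corollary 2.** *Every exchange market can be converted in polynomial time into a Fisher market that has the same agents, goods and equilibrium prices, and in which all buyers have one PLC utility function.*

**Proof sketch of Theorem 1.** Let the supply be $(\sum_iB_i)\mathbf 1$. Then $p\cdot\mathbf 1=1$ in every equilibrium, so a budget $B_i$ is as good as an endowment $B_i\mathbf 1$. We space the points $B_i\mathbf 1$ far apart and let marginal utility fall by the factor $\varepsilon$ from each to the next. Near $B_i\mathbf 1$, the $i$th term of (3) is then the smallest, and buyer $i$ behaves like agent $i$ of $\mathcal T$.

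No new equilibria appear, for the following reason. Buyer $i$ can afford $B_i\mathbf 1$, and $U$ lies below its $i$th term everywhere. Her trade therefore satisfies $v_i(z_i)\ge0$. By (1), market clearing keeps all the buyers in their own regions. ∎

**Relationship to Quah and Tserenjigmid (2022).** Their Theorem 1 multiplies consumer $i$'s prices by a factor proportional to $\varepsilon^i$. This preserves her own revealed preferences, while comparisons between consumers can run in only one direction. The theorem of Afriat (1967) then supplies a common utility as a minimum of affine functions. Formula (3) takes its plan from that argument.

Two changes are needed for equilibrium analysis. Rescaling bundles would alter aggregate demand, so we separate the bundles by translation and put the geometric factors on marginal utility. We must also exclude unintended choices, which is the role of (1). The market $\mathcal F$ can still be read in their terms, since a budget $B_i$ at prices $p$ is a unit budget at the personal prices $p/B_i$.

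**Relationship to Kirman and Koch (1986).** The device of placing identical consumers along a ray goes back to Kirman and Koch. They show that identical preferences and collinear endowments leave excess demand unrestricted on compact sets of positive prices. Theorem 1 is a piecewise-linear counterpart that has polynomial size and covers the whole price simplex. The earlier computational reductions to Fisher markets (Chen and Teng, 2009; Vazirani and Yannakakis, 2011) concern approximate equilibria, which cannot transfer FIXP-hardness.

## 5 Exact Equilibria of Fisher Markets

We can now answer the first problem.

**Theorem 2.** *Computing equilibrium prices of a Fisher market with PLC utilities is FIXP-complete. For every rational $\eta>0$, it remains so when all budgets are within a factor $1+\eta$ of each other and all buyers have the same utility $U$, where $U$ has either one of the following forms:*

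(a) *$U(x)=\min_k f_k(x_k)$, with each $f_k$ strictly increasing, concave and piecewise linear;*

(b) *every piece of $U$ has a strictly positive slope in every good.*

*It also remains FIXP-complete when utilities differ and budgets are equal.*

In case (a), all buyers choose points on one expansion path that does not depend on prices. Replacing the minimum by a sum would put the problem in PPAD, and replacing the path by a ray would give a convex program. Case (b) shows that the hardness does not depend on zero prices or zero marginal utilities. This also distinguishes the result from work on the Hylland–Zeckhauser pseudomarket (see Liu, Tao and Yan, 2026), where buyers have different valuations and face a constraint on total consumption.

The two restrictions, common utility and equal budgets, cannot be imposed together. Equal division is then an equilibrium, supported by any piece of $U$ that is active at $s/N$.

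Our reductions are bijections on solutions, so they carry other hardness results with them.

**Corollary 3.** *For each class of markets in Corollary 1 and Theorem 2:*

(i) *deciding whether there is more than one equilibrium price vector is $\exists\mathbb R$-complete;*

(ii) *with prices normalized to sum to one, finding a point within $1/(64K)$ of an equilibrium price vector is PosSLP-hard.*

Garg et al. (2017) also ask whether CES exchange markets are FIXP-hard. Our argument does not reach that case, because Section 3 relies on the absence of substitution in Leontief demand.

## Appendix

**Proof of Proposition 1.**

*Step 1: a complementarity system.* Let $m=d^2+3d$. Consider $y\in\mathbb R^m_+$ with coordinates $\theta_r,\varphi_r,\psi_r,w_{rs}$ for $1\le r,s\le d$, the $\theta_r$ being listed first. Obtain an affine function $\tilde Q_r(\theta,w)$ from $Q_r$ by replacing each monomial $\theta_s\theta_t$, $s\le t$, with $w_{st}-\theta_s$. Assign affine functions $\alpha_k,\beta_k$ to each coordinate $y_k$ as follows.

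| $y_k$ | $\alpha_k$ | $\beta_k$ |
|---|---|---|
| $\theta_r$ | $1-\varphi_r$ | $1$ |
| $\varphi_r$ | $1-\tilde Q_r(\theta,w)$ | $1$ |
| $\psi_r$ | $\theta_r$ | $1+\theta_r$ |
| $w_{rs}$ | $\theta_r$ | $1-\psi_s$ |

Put $\Gamma_k(y)=\alpha_k(y)-y_k\beta_k(y)$ and consider the conditions
$$y_k>0\ \Longrightarrow\ \Gamma_k(y)\ge0\qquad\text{for all }k, \tag{4}$$
$$\Gamma_k(y)\le0\qquad\text{for all }k. \tag{5}$$

Suppose $y\ge0$ satisfies (4) alone. Since $\varphi_r\ge0$, the first row gives $\theta_r\le1$. The third row then gives $\psi_r\le1/2$, and the fourth gives $w_{rs}\le2$. Hence $|\tilde Q_r|\le2C$, and the second row gives $\varphi_r\le1+2C$. Thus every $\beta_k(y)$ is positive, and
$$\sum\nolimits_k y_k\le 2d^2+2dC+\tfrac52d<R. \tag{6}$$

When $\beta_k>0$, conditions (4) and (5) for the index $k$ say exactly that $y_k=\max\{0,\alpha_k/\beta_k\}$. So a solution of (4) and (5) has
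$$\psi_s=\frac{\theta_s}{1+\theta_s},\qquad w_{rs}=\theta_r(1+\theta_s),\qquad \varphi_r=\max\{0,1-Q_r(\theta)\}, \tag{7}$$
where we used that the second identity implies $\tilde Q_r=Q_r$. It also has $\theta_r=\max\{0,1-\varphi_r\}=[Q_r(\theta)]$. Conversely, a solution of (2), extended by (7), satisfies (4) and (5). Therefore $y\mapsto\theta$ is a bijection from the nonnegative solutions of (4)–(5) to the solutions of (2).

*Step 2: the market.* The goods are $0,\dots,m$. For $p\in\Delta$, put $y=R(p_1,\dots,p_m)$. On $\Delta$, any rational affine function of $y$ equals $p\cdot h$ for a rational vector $h$.

For each $k\ge1$ there are two traders, $(k,1)$ and $(k,2)$. Their requirements are $A_{k,c}=\mathbf 1+c\,e_k$, and we define vectors $h_{k,c}$ by
$$p\cdot h_{k,1}=-\alpha_k-R\beta_k,\qquad p\cdot h_{k,2}=\alpha_k+\tfrac12R\beta_k .$$
One further trader has $A_0=\mathbf 1$ and $h_0=-\sum_{k,c}h_{k,c}$. Let $H=1+\max_i\|h_i\|$, and give trader $i$ the endowment $\omega_i=HA_i+h_i\gg0$.

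At $p\in\Delta$, trader $i$'s maximal utility is $H+t_i$, where $t_i=p\cdot h_i/p\cdot A_i$. Her optimal bundles are $(H+t_i)A_i$ plus arbitrary amounts of free goods. Since $\sum_ih_i=0$, we have
$$Z(p):=\sum\nolimits_i\big((H+t_i)A_i-\omega_i\big)=\sum\nolimits_i t_iA_i,\qquad p\cdot Z(p)=0 .$$
Thus $p$ is an equilibrium price vector if and only if $Z(p)\le0$, in which case $Z_k(p)=0$ whenever $p_k>0$. For $k\ge1$,
$$Z_k-Z_0=t_{k,1}+2t_{k,2}=\frac{-\alpha_k-R\beta_k}{1+p_k}+\frac{2\alpha_k+R\beta_k}{1+2p_k}=\frac{\Gamma_k(y)}{(1+p_k)(1+2p_k)} . \tag{8}$$

*Step 3: the equilibria.* Let $p$ be an equilibrium price vector. If $k\geq1$ and $p_k>0$, then $Z_k=0\ge Z_0$, so (8) gives $\Gamma_k\ge0$. Hence (4) holds, and (6) gives $p_0>0$. It follows that $Z_0=0$. Now $Z_k\le0$ and (8) give (5).

Conversely, let $y\ge0$ satisfy (4) and (5). By (6), $p=(1-\sum_ky_k/R,\ y/R)$ lies in $\Delta$. By (8), $Z_k-Z_0\le0$ and $p_k(Z_k-Z_0)=0$ for every $k$. Hence $Z_0=p\cdot Z=0$, and so $Z\le0$. With Step 1, this proves the proposition. ∎

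**Proof of Corollary 1.** Membership is (F2). For hardness, take a three-player game with strategy sets $S_1,S_2,S_3$, each of size at most $n$. After a positive affine transformation, its payoffs lie in $[0,1/(4n^2)]$. Let $P_i(a,b,c)$ be player $i$'s payoff when she plays $a$ and her opponents $j,l$ play $b,c$.

Use $d=3+\sum_i|S_i|$ variables $\xi_{ia}$ ($a\in S_i$) and $\nu_i$, and put
$$\pi_{ia}(\xi)=\tfrac14+\sum\nolimits_{b,c}P_i(a,b,c)\,\xi_{jb}\,\xi_{lc}.$$
On the unit cube, $\pi_{ia}\in[1/4,1/2]$. Consider the system
$$\xi_{ia}=[\xi_{ia}+\pi_{ia}(\xi)-\nu_i],\qquad \nu_i=\Big[\nu_i+\sum\nolimits_a\xi_{ia}-\tfrac12\Big]. \tag{9}$$
For $t\in[0,1]$, the equation $t=[t+g]$ says that $g>0$ implies $t=1$ and $g<0$ implies $t=0$.

Take a solution of (9). If $\sum_a\xi_{ia}>1/2$, then $\nu_i=1$, which forces every $\xi_{ia}=0$. If $\sum_a\xi_{ia}<1/2$, then $\nu_i=0$, which forces every $\xi_{ia}=1$. Both cases are contradictory, so $\sigma_i=2\xi_i$ is a mixed strategy.

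Since $\xi_{ia}<1$, we have $\pi_{ia}\le\nu_i$ for all $a$, with equality when $\xi_{ia}>0$. The number $\pi_{ia}$ is an increasing affine function of the expected payoff of $a$ against $\sigma_{-i}$. So $\sigma$ is a Nash equilibrium and $\nu_i=\max_a\pi_{ia}$. Conversely, these formulas turn each Nash equilibrium into a solution of (9).

Apply Proposition 1 to (9), taking $C=d$. Equilibrium price vectors then correspond bijectively to Nash equilibria, through
$$\sigma_{ia}=2R\,p_{k(i,a)},\qquad\text{where } R=4d(d+1)\le4K \tag{10}$$
and $k(i,a)$ is the good that represents $\xi_{ia}$. Hardness follows from (F1). ∎

**Proof of Proposition 2.** Let $S=\|\sum_i\omega_i\|$ and $\underline\omega=\min_{i,k}\omega_{ik}>0$. Let $\bar a$ be the largest value of $a\cdot\mathbf 1$ over all slope vectors $a$ in the market. Each $u_i$ is $\bar a$-Lipschitz on $\mathbb R^K$. Define
$$D=(N+1)S,\qquad \Lambda=\bar a(N+1)+\bar aD/\underline\omega,$$
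$$\delta_i(z)=\max\Big\{0,\ \max_k\,(-\omega_{ik}-z_k)\Big\},\qquad v_i(z)=u_i(\omega_i+z)-u_i(\omega_i)-\Lambda\delta_i(z).$$
Then $v_i(0)=0$, and $v_i$ is PLC with $K+1$ pieces for each piece of $u_i$.

We first verify (1). Suppose $\sum_iz_i=0$ and $v_i(z_i)\ge0$ for all $i$, and let $\delta=\max_i\delta_i(z_i)$. Each $z_{ik}$ is at least $-\omega_{ik}-\delta$. Since trades sum to zero, $\|z_i\|\le S+N\delta$. For a trader attaining $\delta$,
$$0\le v_i(z_i)\le\bar a(S+N\delta)-\Lambda\delta\le\bar a(S-\delta).$$
So $\delta\le S$, and $\|z_i\|\le D$ for all $i$.

Next, suppose $\|z\|\le D$ and $\delta:=\delta_i(z)>0$. Let $t=\delta/(\delta+\underline\omega)$. Then
$$\omega_i+(1-t)z\ge0,\qquad v_i((1-t)z)-v_i(z)\ge\Lambda\delta-\bar a\,tD>0 . \tag{11}$$
Moreover, $(1-t)z$ is affordable whenever $z$ is.

In an equilibrium of the net-trade economy we have $\|z_i\|\le D$, so (11) implies $\omega_i+z_i\ge0$. On such trades the penalty vanishes. The bundles $\omega_i+z_i$ therefore form an equilibrium of the exchange market.

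Conversely, in an equilibrium of the exchange market, $z_i=x_i-\omega_i$ satisfies $\|z_i\|\le S<D$. By (11) and the optimality of $x_i$, no affordable $z$ with $\|z\|\le D$ has $v_i(z)>v_i(z_i)$. Thus $z_i$ is a local maximum of $v_i$ on $\{p\cdot z\le0\}$. By concavity it is a global one.

In the Leontief case no penalty is needed. A bundle with a negative coordinate has negative utility, whereas $u_i(\omega_i)>0$. Hence $v_i(z)\ge0$ implies $\omega_i+z\ge0$. The two economies therefore have the same optimal trades at every $p\in\Delta$, and (1) holds with $D=S$. ∎

**Proof of Theorem 1.** Put $r=D+1$.

*Step 1: translation.* Consider a Fisher market with budgets $B_i\ge r$, supply $(\sum_iB_i)\mathbf 1$ and PLC utilities $U_i$. Let $g_i(x)=c_i\,v_i(x-B_i\mathbf 1)+\kappa_i$ with $c_i>0$, and suppose that
$$U_i\le g_i\ \text{ everywhere},\qquad U_i=g_i\ \text{ on }\ X_i=\{x:\|x-B_i\mathbf 1\|\le r\}. \tag{12}$$
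Note that $X_i\subseteq\mathbb R^K_+$. We claim that $(p,(z_i))$ is an equilibrium of $\mathcal T$ if and only if $(p,(x_i))$, with $x_i=B_i\mathbf 1+z_i$, is an equilibrium of this market.

Suppose the former. By (1), $x_i\in X_i$, and the bundles sum to the supply. Since $p\cdot\mathbf 1=1$, a bundle $x$ satisfies $p\cdot x\le B_i$ exactly when $p\cdot(x-B_i\mathbf 1)\le0$. For every such $x$,
$$U_i(x)\le g_i(x)\le g_i(x_i)=U_i(x_i).$$
So $x_i$ is optimal.

Suppose the latter. Budgets are spent and markets clear, so $p\cdot\mathbf 1=1$ and $\sum_iz_i=0$. The bundle $B_i\mathbf 1$ is affordable, and hence
$$g_i(x_i)\ge U_i(x_i)\ge U_i(B_i\mathbf 1)=g_i(B_i\mathbf 1).$$
This says that $v_i(z_i)\ge0$. By (1), $x_i$ lies in the interior of $X_i$, where $U_i=g_i$. Thus $z_i$ is a local maximum of the concave function $v_i$ on $\{p\cdot z\le0\}$, and so a global one. This proves the claim.

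Taking $B_i=r$ and $U_i(x)=v_i(x-r\mathbf 1)$ gives $\mathcal F'$ and the equivalence of (i) and (iii).

*Step 2: separation.* Let $\underline a>0$ and $\bar a$ be the least and greatest values of $a\cdot\mathbf 1$ over all slope vectors of $v_1,\dots,v_N$. For all $z$ and all $t\ge0$,
$$|v_j(z)|\le\bar a\|z\|,\qquad v_j(z+t\mathbf 1)\ge v_j(z)+\underline a\,t. \tag{13}$$
Set
$$M=\frac{7\bar ar}{\underline a},\qquad\varepsilon=\frac{\underline a}{8N\bar a},\qquad B_i=\frac{NM}{\eta}+iM,\qquad\kappa_i=\frac72\,\bar ar\sum_{l=1}^{i-1}\varepsilon^l .$$
These numbers have polynomial size. They satisfy $\varepsilon\le1/8$ and $r\le B_1<\dots<B_N\le(1+\eta)B_1$.

Let $g_i(x)=\varepsilon^iv_i(x-B_i\mathbf 1)+\kappa_i$ and $U=\min_ig_i$. To verify (12) with $U_i=U$, we must show that $g_j\ge g_i$ on $X_i$ for every $j\ne i$. Fix $x=B_i\mathbf 1+z$ with $\|z\|\le r$. By (13),
$$g_i(x)\le\kappa_i+\varepsilon^i\bar ar .$$

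*Case 1: $j<i$.* Here $x-B_j\mathbf 1=z+(i-j)M\mathbf 1$, so (13) gives
$$g_j(x)\ge\kappa_j+\varepsilon^j(\underline aM-\bar ar)=\kappa_j+6\varepsilon^j\bar ar .$$
Also $\kappa_i-\kappa_j\le\frac72\bar ar\,\varepsilon^j/(1-\varepsilon)\le4\varepsilon^j\bar ar$. Therefore
$$g_j(x)-g_i(x)\ge(6-4-1)\,\varepsilon^j\bar ar>0 .$$

*Case 2: $j>i$.* Here $\|x-B_j\mathbf 1\|\le NM+r$, and
$$\varepsilon\bar a(NM+r)=\frac{\underline aM}{8}+\frac{\underline ar}{8N}\le\bar ar .$$
Since $\varepsilon^j\le\varepsilon^{i+1}$, (13) gives $g_j(x)\ge\kappa_j-\varepsilon^i\bar ar$. Also $\kappa_j-\kappa_i\ge\frac72\varepsilon^i\bar ar$. Therefore
$$g_j(x)-g_i(x)\ge\big(\tfrac72-1-1\big)\,\varepsilon^i\bar ar>0 .$$

So (12) holds, and Step 1 gives the equivalence of (i) and (ii). If the normalization $U(0)=0$ is required, it can be obtained by adding a constant. ∎

**Proof of Theorem 2.** Membership is (F2). For hardness, take the Leontief market built from a game in the proof of Corollary 1. Let $\mathcal T$ be its net-trade economy from Proposition 2, so that
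$$v_i(z)=\min_k\frac{\omega_{ik}+z_k}{A_{ik}}-u_i(\omega_i).$$
By Theorem 1, the markets $\mathcal F$ and $\mathcal F'$ have the same equilibrium prices as the Leontief market. Formula (10) recovers the Nash equilibria from either one. The market $\mathcal F'$ proves the assertion about equal budgets.

For (a), exchange the two minima in (3). This gives $U(x)=\min_kf_k(x_k)$ with
$$f_k(t)=\min_i\Big\{\varepsilon^i\Big(\frac{\omega_{ik}+t-B_i}{A_{ik}}-u_i(\omega_i)\Big)+\kappa_i\Big\},$$
which is strictly increasing, concave and piecewise linear.

For (b), define the symmetric linear map $Tz=z+(\mathbf 1\cdot z)\mathbf 1/K$. Its inverse is $T^{-1}z=z-(\mathbf 1\cdot z)\mathbf 1/(2K)$. Let $\mathcal T^*$ be the net-trade economy with utilities $v_i\circ T$. Its slope vectors $Ta$ are strictly positive, and it has bound $2D$.

Put $p^*=Tp/2$ and $z^*=T^{-1}z$. Then $p^*\cdot z^*=p\cdot z/2$ and $p^*\cdot\mathbf 1=p\cdot\mathbf 1$. So each equilibrium of $\mathcal T$ yields an equilibrium of $\mathcal T^*$.

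Conversely, an equilibrium of $\mathcal T^*$ yields $(p,(z_i))$ that meets every condition for an equilibrium of $\mathcal T$, except possibly $p\ge0$. If $p_k<0$, the trade $z_i+e_k+|p_k|\mathbf 1$ would cost the same as $z_i$ and be strictly better. So $p\ge0$ as well.

The equilibrium prices of the two economies therefore correspond bijectively through
$$p_k=2p_k^*-1/K. \tag{14}$$
Apply Theorem 1 to $\mathcal T^*$. Every slope in (3) is now strictly positive, and (10) and (14) give a FIXP reduction. ∎

**Proof of Corollary 3.** In each construction, equilibrium price vectors lie in $\Delta$ and correspond bijectively to the Nash equilibria of the game. Hardness in (i) therefore follows from (F3).

For membership, use linear programming duality. An affordable bundle $x_i\geq0$ is optimal at income $I_i$ if and only if there are $t_i\ge0$ and convex weights $\mu_{il}$ such that
$$\sum\nolimits_l\mu_{il}a_{il}\le t_ip,\qquad u_i(x_i)\ge t_iI_i+\sum\nolimits_l\mu_{il}b_{il}.$$
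The last inequality is one inequality for each piece of $u_i$. So the existence of two equilibria with different prices is expressed by a polynomial system of polynomial size.

For (ii), formulas (10) and (14) multiply errors by at most $4R\le16K$. A point within $1/(64K)$ of an equilibrium price vector thus gives a point within $1/4$ of a Nash equilibrium, and (F1) applies. ∎
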